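\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator*{\res}{res}
\DeclareMathOperator{\tr}{tr}
\newcommand{\p}{\partial}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\he}{\tfrac{\eta}{2}}
\newcommand{\thr}{\tfrac{3\eta}{2}}
\newenvironment{proof}[1][Proof]{\noindent{\it #1.} }{\hfill$\square$\medskip}

\begin{document}

\title{Monodromy free linear equations and the deformed
Ruijsenaars-Schneider system in an external field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Krichever and Zabrodin obtained the deformed Ruijsenaars-Schneider system as the condition that the linear problem for the Toda lattice of type B is monodromy free. We extend this system by an external field with five coupling constants. The result is a new elliptic many-body system of type $BC_n$, together with hyperbolic and rational systems which become the original ones when the field is constant. For all of them we construct a Manakov triple and $n$ independent integrals of motion. We show that no other elliptic field is compatible with the quadratic integral. The elliptic system describes pairs of van Diejen particles that stick together, and for generic couplings it is integrable by quadratures.
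\end{abstract}

\tableofcontents

\section{Introduction}

Integrable many-body systems often appear as equations for the poles of solutions to soliton equations. This was first observed in \cite{AMM77}. Poles of elliptic solutions to the Kadomtsev-Petviashvili equation move as Calogero-Moser particles \cite{K80}, and for the two-dimensional Toda lattice \cite{KZ95} one gets the Ruijsenaars-Schneider (RS) system \cite{RS86,R87}. A short way to such equations, due to Krichever \cite{K05}, is to require that the auxiliary linear problem be monodromy free, i.e.\ that it have a meromorphic solution.

Krichever and Zabrodin \cite{KZ} applied this method to the Toda lattice of type B \cite{KZB} and found a new system, now called the deformed RS system. They also showed that it describes RS particles joined in pairs. Zabrodin \cite{Z23} then found its integrals of motion and observed that the pairs form a Lagrangian submanifold. Prokofev and Zabrodin \cite{PZ23} represented the equations as a Manakov triple and studied the spectral curve.

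The Calogero-Moser and RS systems are members of larger integrable families with external fields, found by Inozemtsev \cite{I83,I89} and van Diejen \cite{vD94,vD95}. To our knowledge, no such extension of the deformed RS system has been given. The purpose of this paper is to construct it. The equations of motion are
\begin{equation}\label{eom}
\ddot x_i+\sum_{j\neq i}\dot x_i\dot x_jZ(x_{ij})
=\sigma(2\eta)\Bigl(W(x_i+\he)U_i^+-W(x_i-\he)U_i^-\Bigr),
\end{equation}
where $i,j$ run over a finite set $\cN$, $x_{ij}=x_i-x_j$ and
\begin{equation}\label{ZU}
Z(x)=\zeta(x+\eta)+\zeta(x-\eta)-2\zeta(x),\qquad
U_i^\pm=\prod_{j\neq i}
\frac{\sigma(x_{ij}\pm2\eta)\sigma(x_{ij}\mp\eta)}
{\sigma(x_{ij}\pm\eta)\sigma(x_{ij})}.
\end{equation}
The function $W$ is the external field. For $W=1$ this is the system of \cite{KZ}, and for $W=0$ it is the RS system. We consider three cases, each with $n$ degrees of freedom and five arbitrary couplings.

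\emph{The elliptic case.} Here $\sigma,\zeta$ are the Weierstrass functions (Appendix A), $\cN=\{\pm1,\dots,\pm n\}$, $x_{-i}=-x_i$, and
\begin{equation}\label{Well}
W(y)=g+\sum_{\alpha=0}^3g_\alpha
\Bigl(\zeta(y-\omega_\alpha-\he)-\zeta(y-\omega_\alpha+\he)\Bigr),
\end{equation}
where $\omega_0=0$ and $\omega_1,\omega_2,\omega_3$ are the half-periods. Since $W$ is even, the constraint $x_{-i}=-x_i$ is consistent with (\ref{eom}).

\emph{The hyperbolic and rational cases.} Here $\cN=\{1,\dots,n\}$, $\zeta=\sigma'/\sigma$ and, respectively,
\begin{equation}\label{Wdeg}
\sigma(x)=\sinh x,\quad W(y)=\sum_{k=-2}^2g_ke^{2ky};
\qquad\quad
\sigma(x)=x,\quad W(y)=\sum_{k=0}^4g_ky^k .
\end{equation}

Throughout the paper the variables are complex, the positions are generic, and $\sigma(j\eta)\neq0$ for $j=1,2,\dots$. The main result is the following.

\begin{theorem}\label{th1}
In each of the three cases, and for all values of the couplings, equations (\ref{eom}) are equivalent to a Manakov equation $\dot L=M^-L-LM^+$ for the $2n\times2n$ matrix (\ref{L}). They have $n$ functionally independent integrals of motion $J_1,\dots,J_n$, given by (\ref{gen}). The integral $J_k$ is a polynomial of degree $2k$ in the velocities.
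\end{theorem}

The elliptic family cannot be enlarged without losing the quadratic integral. The RS system conserves $\sum_i\dot x_i$ and
\begin{equation}\label{K}
K=\sum_{i<j}\dot x_i\dot x_jV(x_{ij}),\qquad
V(x)=\frac{\sigma^2(x)}{\sigma(x+\eta)\sigma(x-\eta)}
\end{equation}
(see \cite{R87,Z23}).

\begin{theorem}\label{th2}
Let $\sigma$ be the Weierstrass function and let $W$ be any elliptic function with the same periods.

(i) Let the $x_i$ be unconstrained and $|\cN|\geq2$. If (\ref{eom}) has an integral of the form $K+c(\sum_i\dot x_i)^2+\Pi(x)$, then $W$ is constant.

(ii) Let $W$ be even, $x_{-i}=-x_i$ and $n\geq2$. Then (\ref{eom}) has an integral of the form $K+\Pi(x)$ if and only if $W$ is given by (\ref{Well}).
\end{theorem}

Finally, the description in terms of pairs survives in the external field, and it provides commuting flows.

\begin{theorem}\label{th3}
In the elliptic case with $W\not\equiv0$, the system (\ref{eom}) is the restriction of a van Diejen system of $2n$ particles to an invariant Lagrangian submanifold.

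For generic $\eta$ and generic couplings there is an integer $m$, $n\leq m\leq 2n-1$, with the following property. Near a generic point the system has $m$ independent integrals and $2n-m$ independent commuting vector fields which preserve these integrals, one of the fields being (\ref{eom}). In particular, the system is integrable by quadratures.
\end{theorem}

In \cite{PZ23} the spectral parameters are the Bloch multipliers of a scalar wave function. In an external field we use instead a wave function with two components, and the spectral parameter enters through a matrix square root of the field. Doubling the size of the Lax matrix in an external field goes back to Inozemtsev. Matrix difference equations with a reflection symmetry were studied by Rains \cite{Rains13}, and square roots of a polynomial by traceless $2\times2$ matrices are familiar from the Jacobi-Mumford construction \cite{Mumford}. Theorem \ref{th3} follows the idea of \cite{KZ,Z23}. Its second part uses the integrability of the van Diejen system, which is quoted in Appendix B.

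\section{The linear equation with an external field}

\subsection{Existence of a meromorphic solution}

We write $f^\pm=f(x\pm\eta)$ and $f^{\pm\pm}=f(x\pm2\eta)$. Consider the equation
\begin{equation}\label{lin}
\p_t\psi=\frac{\tau^+\tau^-}{\tau^2}
\Bigl(A(x)\psi^+-C(x)\psi^-\Bigr).
\end{equation}
Here $\tau(x,t)$ is a scalar function, $\psi$ is a vector, and $A,C$ are time independent square matrices such that
\begin{equation}\label{AC}
A(x)C(x+\eta)=C(x+\eta)A(x)=W(x+\he)\cdot 1 .
\end{equation}
The linear problem of \cite{KZ} is the case $A=C=1$. In terms of $\chi=\tau\psi$, equation (\ref{lin}) reads
\begin{equation}\label{D}
\tau\chi_t=D\chi,\qquad
D\chi:=\tau_t\chi+\tau^-A\chi^+-\tau^+C\chi^- .
\end{equation}
Put $\beta=\p_t\log(\tau^+\tau^-)$ and
\begin{equation}\label{E}
E=\tau_{tt}-\beta\tau_t
-W(x+\he)\frac{\tau^-\tau^{++}}{\tau^+}
-W(x-\he)\frac{\tau^+\tau^{--}}{\tau^-}.
\end{equation}
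Let $a(t)$ be a simple zero of $\tau$ with $\tau(a\pm\eta)\neq0$. In this subsection all functions except $\psi$ are assumed to be holomorphic near those points $a+j\eta$ at which they are evaluated.

\begin{lemma}\label{key}
If $D\chi=\tau\varphi+\rho$, then at $x=a$
\begin{equation}\label{keyid}
\frac{d}{dt}\bigl[(D\chi)(a)\bigr]+D(\varphi-\chi_t)
=\beta D\chi+\dot a\rho'
-\frac{\tau^-}{\tau^+}A\rho^++\frac{\tau^+}{\tau^-}C\rho^-+E\chi .
\end{equation}
\end{lemma}

\begin{proof}
Let $F=D\chi$. Since $\tau(a)=0$, at $x=a$ we have
\[
F^+=\tau_t^+\chi^+-\tau^{++}C^+\chi,\qquad
F^-=\tau_t^-\chi^-+\tau^{--}A^-\chi .
\]
Substituting $\varphi^\pm=(F^\pm-\rho^\pm)/\tau^\pm$ into $D\varphi$ and using (\ref{AC}), we get
\begin{multline*}
D\varphi=\tau_t\varphi+\frac{\tau_t^+}{\tau^+}\tau^-A\chi^+
-\frac{\tau_t^-}{\tau^-}\tau^+C\chi^-
-\frac{\tau^-}{\tau^+}A\rho^++\frac{\tau^+}{\tau^-}C\rho^-\\
-\Bigl(W(a+\he)\frac{\tau^-\tau^{++}}{\tau^+}
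+W(a-\he)\frac{\tau^+\tau^{--}}{\tau^-}\Bigr)\chi .
\end{multline*}
On the other hand,
\[
\frac{d}{dt}F(a)-D\chi_t=\tau_{tt}\chi+\tau_t^-A\chi^+-\tau_t^+C\chi^-
+\dot a(\tau'\varphi+\rho').
\]
Add the two equalities. The terms with $\varphi$ on the right cancel because $\tau_t+\dot a\tau'=0$. The terms with $\chi^\pm$ combine into $\beta(F-\tau_t\chi)$. This gives (\ref{keyid}).
\end{proof}

\begin{proposition}\label{nec}
Suppose that (\ref{lin}) has a solution $\psi$ with a pole at $x=a$ such that $\tau\psi$ is holomorphic near $a$, $a\pm\eta$, $a\pm2\eta$. Then $E(a)=0$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{key} with $\varphi=\chi_t$ and $\rho=0$. Since $(D\chi)(a)=0$ for all $t$, we get $E(a)\chi(a)=0$, and $\chi(a)\neq0$.
\end{proof}

\subsection{Dynamics of poles}

Let $\tau(x)=\prod_{j\in\cN}\sigma(x-x_j)$. At $x=x_i$ we have $\tau_t=-\dot x_i\tau'$ and
\[
\frac{\tau_{tt}}{\tau'}=-\ddot x_i+2\dot x_i\sum_{j\neq i}\dot x_j\zeta(x_{ij}),
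\qquad
\beta=-\sum_{j\neq i}\dot x_j\bigl(\zeta(x_{ij}+\eta)+\zeta(x_{ij}-\eta)\bigr),
\]
\begin{equation}\label{Ures}
\frac{\tau^-\tau^{++}}{\tau'\tau^+}=-\sigma(2\eta)U_i^+,\qquad
\frac{\tau^+\tau^{--}}{\tau'\tau^-}=\sigma(2\eta)U_i^- .
\end{equation}
Therefore the conditions $E(x_i)=0$ are exactly the equations of motion (\ref{eom}). They depend on $A$ and $C$ only through $W$. The remaining freedom in $A$ and $C$ will supply the spectral parameter.

\section{Integrals of motion}

\subsection{The coefficients of the linear equation}

The three cases can be treated together. Define a vector $\xi=(\xi_0,\xi_1)$ and a function $\kappa$ as follows:
\[
\begin{array}{lll}
\mbox{elliptic case:}&\xi(x)=(\sigma^2(x),\,\sigma^2(x)\wp(x)),&\kappa(x)=\sigma(2x),\\
\mbox{hyperbolic case:}&\xi(x)=(e^x,\,\frac12e^{-x}),&\kappa(x)=1,\\
\mbox{rational case:}&\xi(x)=(x,\,1),&\kappa(x)=1.
\end{array}
\]
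Let $\langle u,v\rangle=u_0v_1-u_1v_0$ and $[x,y]=\langle\xi(x),\xi(y)\rangle$. Then $[x,y]=\sigma(x-y)\sigma(x+y)$ in the elliptic case, and $[x,y]=\sigma(x-y)$ in the other two.

Let $\Theta_k$ be the $(k+1)$-dimensional space of homogeneous polynomials of degree $k$ in $\xi_0,\xi_1$. We have
\[
\tau(x)=\prod_{j=1}^n[x,x_j]\in\Theta_n .
\]
The functions $e_j(x)=\tau(x)/[x,x_j]$ form a basis of $\Theta_{n-1}$, and $\tau'(x_i)=\kappa(x_i)e_i(x_i)$. The fields (\ref{Well}), (\ref{Wdeg}) are precisely the functions
\begin{equation}\label{WR}
W(y)=\frac{R(y)}{\kappa(y-\he)\kappa(y+\he)},\qquad R\in\Theta_4 .
\end{equation}
In the elliptic case both formulas describe all even elliptic functions whose only possible poles are simple poles at $\omega_\alpha\pm\he$.

Take three traceless $2\times2$ matrices $G_0,G_1,G_2$ and put
\[
G(y)=G_0\xi_0^2+G_1\xi_0\xi_1+G_2\xi_1^2,\qquad
\Gamma_{ab}=\tfrac12\tr G_aG_b .
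\]
Then $G^2(y)=R(y)\cdot1$, where
\begin{equation}\label{gram}
R=\Gamma_{00}\xi_0^4+2\Gamma_{01}\xi_0^3\xi_1
+(\Gamma_{11}+2\Gamma_{02})\xi_0^2\xi_1^2
+2\Gamma_{12}\xi_0\xi_1^3+\Gamma_{22}\xi_1^4 .
\end{equation}
Every complex symmetric $3\times3$ matrix is the Gram matrix of some triple $G_a$. Hence the five coefficients of $R$ and the number
\[
h=\Gamma_{11}
\]
can be prescribed arbitrarily, and they are linear coordinates on the space of matrices $\Gamma$. The number $h$ will be the spectral parameter. Condition (\ref{AC}) holds for
\begin{equation}\label{ACG}
A(x)=\frac{G(x+\he)}{\kappa(x)},\qquad
C(x)=\frac{G(x-\he)}{\kappa(x)} .
\end{equation}

\begin{lemma}\label{maps}
The operator $D$ with coefficients (\ref{ACG}) maps $\CC^2\otimes\Theta_{n-1}$ to $\CC^2\otimes\Theta_{2n-1}$.
\end{lemma}

\begin{proof}
Since $\tau_t\in\Theta_n$, it suffices to consider $(f_\eta-f_{-\eta})/\kappa$, where
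\[
f_\eta(x)=\tau(x-\eta)G(x+\he)\chi(x+\eta).
\]
The three shifts, weighted by the degrees of the factors, add up to zero:
\begin{equation}\label{bal}
-n\eta+2\cdot\he+(n-1)\eta=0 .
\end{equation}
In the hyperbolic case this implies that the coefficients of $e^{\pm(2n+1)x}$ in $f_\eta$ do not depend on $\eta$. In the rational case it implies the same for the coefficients of $x^{2n+1}$ and $x^{2n}$. So these terms cancel in $f_\eta-f_{-\eta}$, as required.

In the elliptic case (\ref{bal}) implies that $f_{\pm\eta}/\sigma^{4n+2}$ are elliptic. Also $f_{-\eta}(x)=f_\eta(-x)$. Thus $(f_\eta-f_{-\eta})/\sigma^{4n+2}$ is an odd elliptic function whose only pole is at $0$, of order at most $4n+1$. It equals $\wp'$ times a polynomial in $\wp$ of degree at most $2n-1$. It remains to use $\sigma(2x)=-\sigma^4(x)\wp'(x)$.
\end{proof}

\subsection{The Manakov triple}

Put
\begin{equation}\label{nu}
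\nu_i=\frac{\tau(x_i+\eta)\tau(x_i-\eta)}{\tau'(x_i)^2}
=-\sigma^2(\eta)\prod_{j\in\cN,\,j\neq i}\frac1{V(x_{ij})},
\end{equation}
and let $L$ be the matrix with $2\times2$ blocks
\begin{equation}\label{L}
L_{ij}=\delta_{ij}\frac{\dot x_i}{\nu_i}
-\frac{G(x_i+\he)}{[x_i+\eta,\,x_j]}
+\frac{G(x_i-\he)}{[x_i-\eta,\,x_j]},\qquad i,j=1,\dots,n .
\end{equation}
For $\chi=\sum_jc_je_j$ with $c_j\in\CC^2$, substitution into (\ref{D}) gives
\begin{equation}\label{ell}
(D\chi)(x_i)=-\frac{\tau(x_i+\eta)\tau(x_i-\eta)}{\kappa(x_i)}
\sum_jL_{ij}c_j .
\end{equation}

\begin{proposition}\label{man}
There are matrices $M^\pm$, depending on the positions, the velocities and $G$, such that equations (\ref{eom}) are equivalent to
\begin{equation}\label{manakov}
\dot L=M^-L-LM^+ .
\end{equation}
The traces of $M^\pm$ do not depend on $G$.
\end{proposition}

\begin{proof}
Fix a generic constant $x_*$ and put
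\[
k_j(x)=\frac{e_j(x)\,[x,x_*]^n}{e_j(x_j)\,[x_j,x_*]^n}\in\Theta_{2n-1},
\]
so that $k_j(x_i)=\delta_{ij}$. An element of $\Theta_{2n-1}$ which vanishes at $x_1,\dots,x_n$ lies in $\tau\Theta_{n-1}$. By Lemma \ref{maps}, the formulas
\begin{equation}\label{dec}
(\ell\chi)_j=(D\chi)(x_j),\qquad
D\chi=\tau\,M\chi+\sum_jk_j\,(\ell\chi)_j
\end{equation}
therefore define a linear map $\ell:\CC^2\otimes\Theta_{n-1}\to\CC^{2n}$ and a linear operator $M$ on $\CC^2\otimes\Theta_{n-1}$. Apply Lemma \ref{key} to the decomposition (\ref{dec}) with time independent $\chi$. We obtain
\begin{equation}\label{ellM}
\bigl((\dot\ell+\ell M-S\ell)\chi\bigr)_i=E(x_i)\chi(x_i),
\end{equation}
where
\[
S_{ij}=\Bigl(\delta_{ij}\beta+\dot x_ik_j'
-\frac{\tau^-}{\tau^+}k_j^+A+\frac{\tau^+}{\tau^-}k_j^-C\Bigr)\Big|_{x=x_i}.
\]
By (\ref{ell}), $\ell=PLQ$. Here $P$ is the diagonal matrix of the prefactors in (\ref{ell}), and $Q$ sends $\chi$ to $(c_j)$. Both are invertible, depend only on the positions and act trivially on $\CC^2$. Set
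\[
M^-=P^{-1}SP-P^{-1}\dot P,\qquad M^+=QMQ^{-1}+\dot QQ^{-1}.
\]
Then (\ref{ellM}) says that $\dot L-M^-L+LM^+$ is diagonal, with entries equal to nonzero multiples of $E(x_i)$. This proves the first assertion.

Each of $M^\pm$ has the form $1\otimes X+\sum_aG_a\otimes X_a$ with $X$, $X_a$ independent of $G$. Since $\tr G_a=0$, the second assertion follows.
\end{proof}

We can now give a converse to Proposition \ref{nec}.

\begin{proposition}
Let the $x_i(t)$ solve (\ref{eom}), and let $G$ be such that $G^2=R$ and $\det L=0$ at $t=0$. Then equation (\ref{lin}) with coefficients (\ref{ACG}) has a nonzero solution $\psi$ such that $\tau\psi$ is entire in $x$.
\end{proposition}

\begin{proof}
Solve $\chi_t=M\chi$ with a nonzero initial value in the kernel of $\ell$. By (\ref{ellM}), $\frac{d}{dt}(\ell\chi)=S\ell\chi$, so $\ell\chi=0$ for all $t$. Then (\ref{dec}) becomes (\ref{D}).
\end{proof}

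\subsection{The generating function}

\begin{proposition}\label{cons}
For every $G$ with $G^2=R$, the function $\Delta(G)=\nu_1\cdots\nu_n\det L$ is an integral of (\ref{eom}).
\end{proposition}

\begin{proof}
By (\ref{manakov}), $\frac{d}{dt}\det L=\gamma\det L$, where $\gamma=\tr(M^--M^+)$ is a function of the positions and velocities. It does not depend on $G$, and hence it does not depend on $R$. So we may compute it for $G=0$, $R=0$. In that case $\det L=\prod_{i=1}^n(\dot x_i/\nu_i)^2$ and (\ref{eom}) is the RS system. Since $Z=-V'/V$, along its solutions
\[
\frac{d}{dt}\log\frac{\dot x_i^2}{\nu_i}
=-\sum_{j\in\cN,\,j\neq i}(\dot x_i+\dot x_j)Z(x_{ij}).
\]
The sum of the right hand sides over $i\in\cN$ is zero because $Z$ is odd. In the elliptic case the sum over $i=1,\dots,n$ is half of that sum. Thus $\prod_{i=1}^n\dot x_i^2/\nu_i$ is conserved, which means that $\gamma=-\frac{d}{dt}\log(\nu_1\cdots\nu_n)$.
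\end{proof}

The function $\Delta(G)+\Delta(-G)$ is a polynomial in $G_0,G_1,G_2$ which is invariant under simultaneous conjugation and under the change of sign. These transformations generate the orthogonal group of the three-dimensional space of traceless matrices. By the first fundamental theorem of invariant theory \cite{Weyl}, the function is a polynomial in the $\Gamma_{ab}$, that is, in $h$ and the coefficients of $R$. Moreover, $\det L$ is homogeneous of degree $2n$ in the velocities and $G$ together. Hence
\begin{equation}\label{gen}
\tfrac12\bigl(\Delta(G)+\Delta(-G)\bigr)=\sum_{k=0}^nJ_k\,h^{n-k}.
\end{equation}
Here $J_k$ is a polynomial in the velocities and the couplings. It is homogeneous of degree $2k$ if the velocities have degree $1$ and the couplings have degree $2$. Since $h$ is arbitrary for given $R$, each $J_k$ is an integral of motion.

\subsection{Independence of the integrals}

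The values $R=0$, $h=1$ are attained for
\begin{equation}\label{nil}
G(y)u=\langle\xi(y),u\rangle\,\xi(y),\qquad u\in\CC^2 .
\end{equation}

\begin{lemma}\label{rest}
For any $n\geq1$, the matrix (\ref{L}) with $G$ given by (\ref{nil}) and all velocities equal to zero is invertible.
\end{lemma}

\begin{proof}
By (\ref{ell}), a null vector gives $\chi\in\CC^2\otimes\Theta_{n-1}$ such that
\[
\tau^-\phi_+(x)\,\xi(x+\he)=\tau^+\phi_-(x)\,\xi(x-\he)
\quad\mbox{at }x=x_1,\dots,x_n,
\]
where $\phi_\pm(x)=\langle\xi(x\pm\he),\chi(x\pm\eta)\rangle$. The vectors $\xi(x_i\pm\he)$ are independent, because $[x+\he,x-\he]=\sigma(\eta)\kappa(x)$. So $\phi_\pm(x_i)=0$. We claim that $\phi_\pm\equiv0$. Put $\lambda=(2n-1)\eta$ and recall that $\sigma(\lambda)\neq0$.

In the elliptic case $\phi_-(x)=\phi_+(-x)$, so $\phi_+/\tau$ is entire. It has the same multipliers as $\sigma(x+\lambda)/\sigma(x)$. The function $\phi_+(x)\sigma(x)/(\tau(x)\sigma(x+\lambda))$ is then elliptic with at most one simple pole, hence constant. It vanishes at $x=0$, so $\phi_+\equiv0$.

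In the other two cases $\phi_\pm\in\Theta_n$, so $\phi_\pm=c_\pm\tau$ with constants $c_\pm$. In the hyperbolic case the coefficients of $e^{nx}$ and $e^{-nx}$ give $c_+=e^{\lambda}c_-$ and $c_+=e^{-\lambda}c_-$. In the rational case the coefficients of $x^n$ give $c_+=c_-$, and then the coefficient of $x^{n-1}$ in $\phi_+-\phi_-=0$ is $\lambda c_+$. In both cases $c_\pm=0$.

Thus $\langle\xi(x\pm\he),\chi(x)\rangle=0$ for all $x$, and $\chi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
It remains to prove the statements on degree and independence. The part of $J_k$ of degree $2k$ in the velocities is $J_k^0=J_k|_{R=0}$. It has degree at most $2$ in each velocity. The coefficient of $\dot x_1^2\cdots\dot x_k^2$ in $J_k^0$ is
\[
\frac{\nu_1\cdots\nu_n}{(\nu_1\cdots\nu_k)^2}\,\det(L_{ij})_{i,j>k},
\]
where the determinant is taken at zero velocities with $G$ as in (\ref{nil}), and equals $1$ for $k=n$. It is nonzero by Lemma \ref{rest} applied to the particles $x_{k+1},\dots,x_n$.

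So $\dot x_1^2\cdots\dot x_k^2$ is the lexicographically leading monomial of $J_k^0$. These $n$ monomials are algebraically independent. Hence so are $J_1^0,\dots,J_n^0$ as polynomials in the velocities, and $\det(\p J_k^0/\p\dot x_i)\not\equiv0$. This determinant is the top degree part of $\det(\p J_k/\p\dot x_i)$, which is therefore nonzero for all values of the couplings.
\end{proof}

\section{Admissible elliptic fields}

In this section $W$ is an arbitrary elliptic function, and we prove Theorem \ref{th2}.

\subsection{The obstruction}

Let $F_j$ be the right hand side of the $j$th equation (\ref{eom}). Put $s=\sum_{i\in\cN}x_i$ and $\vartheta(y)=\sum_{i\in\cN}V(y-x_i)\,dx_i$. Here and below $d$ acts on the $x_i$ at fixed $y$. Since $K$ and $\dot s$ are conserved at $W=0$, and $V(0)=0$, the time derivative of $K+c\dot s^2$ is the value of the one-form
\[
\theta=\sum_{j\in\cN}F_j\bigl(\vartheta(x_j)+2c\,ds\bigr)
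\]
on the velocity vector. A function $\Pi$ as in Theorem \ref{th2} exists locally if and only if $d\theta=0$.

Introduce the functions
\[
a(y)=\frac{\tau(y+\thr)}{\tau(y-\he)},\qquad
b(y)=\frac{\tau(y-\thr)}{\tau(y+\he)},\qquad u=ab .
\]
The function $u$ is elliptic. By (\ref{Ures}), $F_j$ is minus the sum of the residues of $Wu$ at $y=x_j\pm\he$. By (\ref{Vzeta}), with $c_0=\sigma^2(\eta)/\sigma(2\eta)$,
\[
\vartheta(y+\he)=c_0\bigl(d\log a+2\zeta(\eta)ds\bigr),\qquad
\vartheta(y-\he)=c_0\bigl(-d\log b+2\zeta(\eta)ds\bigr).
\]
Let $\Sigma_\pm$ denote the sum of residues at the points $y=x_j\pm\he$, and let $\Sigma_W$ denote the sum of residues at the poles of $W$. Writing $\vartheta(x_j)$ as $\vartheta(y\mp\he)$ at $y=x_j\pm\he$, we get
\begin{equation}\label{theta}
\theta/c_0=\Sigma_+(Wa\,db)-\Sigma_-(Wb\,da)
+c'\,(\Sigma_++\Sigma_-)(Wu)\,ds ,
\end{equation}
where $c'=-2\zeta(\eta)-2c/c_0$. Residues are integrals over locally fixed contours, so they commute with $d$. The coefficients of $da\wedge db=u\,d\log a\wedge d\log b$ are elliptic in $y$. The residue theorem now gives
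\begin{equation}\label{dtheta}
d\theta=-c_0\,\Sigma_W\Bigl(W\bigl(da\wedge db+c'\,du\wedge ds\bigr)\Bigr).
\end{equation}

\subsection{The unconstrained case}

Suppose that $W$ has poles. Since $\eta$ is not a torsion point, there is a pole $p$, of order $k$ say, such that $p+\eta$ is not a pole. Put $\alpha_i=\p_{x_i}\log a$ and $\beta_i=\p_{x_i}\log b$. The coefficient of $dx_1\wedge dx_2$ in $da\wedge db+c'du\wedge ds$ is
\[
u\bigl(\alpha_1\beta_2-\alpha_2\beta_1
+c'(\alpha_1+\beta_1-\alpha_2-\beta_2)\bigr).
\]
Fix generic $x_2,x_3,\dots$, put $x_1=p+\he+\delta$ and let $\delta\to0$. In (\ref{dtheta}) only the residue at $p$ can become singular. At $y=p+\varepsilon$ the functions $u$ and $\beta_1$ have simple poles on the line $\varepsilon=\delta$, and the other factors are regular.

The above coefficient therefore has a double pole on this line. Its leading term at $\varepsilon=\delta=0$ is a nonzero multiple of $c'-\alpha_2(p)$. This is not zero, since $\alpha_2(p)$ is a nonconstant function of $x_2$. As
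\begin{equation}\label{res1}
\res_{\varepsilon=0}\frac{1}{\varepsilon^k(\varepsilon-\delta)^2}
=\frac{k}{\delta^{k+1}},
\end{equation}
the form $d\theta$ has a pole at $\delta=0$ and is not zero. This proves part (i).

\subsection{The symmetric case}

Now $W$ is even, $x_{-i}=-x_i$ and $ds=0$. Put $R(y)=W(y)\sigma(2y-\eta)\sigma(2y+\eta)$. The field has the form (\ref{Well}) if and only if $R$ is entire. From the identity
\[
\p_x\log\frac{[y_1,x]}{[y_2,x]}
=\frac{\sigma(2x)\,[y_1,y_2]}{[y_1,x][y_2,x]}
\]
we find that the coefficient of $dx_1\wedge dx_2$ in $W\,da\wedge db$ equals
\[
-\sigma^2(2\eta)\sigma(2x_1)\sigma(2x_2)\,R(y)\Omega(y),
\]
where
\[
\Omega(y)=\bigl(f(y,x_1)f(-y,x_2)-f(-y,x_1)f(y,x_2)\bigr)
\prod_{i=3}^n\frac{[y+\thr,x_i][y-\thr,x_i]}{[y+\he,x_i][y-\he,x_i]},
\]
\[
f(y,x)=\frac{[y-\thr,x]}{[y-\he,x]^2\,[y+\he,x]} .
\]
The product $R\Omega$ is an odd elliptic function. If $d\theta=0$, the sum of its residues at the poles of $R$ vanishes identically.

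Suppose that $R$ has poles. Choose a pole $p$, of order $k$, such that no point $p+j\eta$ with $j\geq1$ is a pole. Since $-p$ is also a pole, $2p+\eta$ and $2p+2\eta$ are not periods. Put again $x_1=p+\he+\delta$ and $y=p+\varepsilon$. The poles of $R$ whose residues can be singular at $\delta=0$ are among $\pm p$ and $\pm(p+\eta)$, so they are $\pm p$. The residues of $R\Omega$ at $p$ and $-p$ are equal.

If $2p$ is not a period, then near $\varepsilon=\delta=0$ the function $f(-y,x_1)$ is $(\varepsilon-\delta)^{-2}$ times a nonvanishing holomorphic function. The function $f(y,x_1)$ has at most a simple pole on the line $\varepsilon=\delta$. By (\ref{res1}), the residue has a pole of order $k+1$ in $\delta$.

If $2p$ is a period, then $k$ is even and
\[
R\Omega=\frac{(\varepsilon+\delta)\Omega_1+(\varepsilon-\delta)\Omega_2}
{\varepsilon^k(\varepsilon^2-\delta^2)^2},
\]
where $\Omega_1,\Omega_2$ are holomorphic and $\Omega_1(0,0)\neq0$. The numerator is odd in $\varepsilon$ and has a nonzero linear part, so this part is a multiple of $\varepsilon$. Since
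\[
\res_{\varepsilon=0}\frac{\varepsilon}{\varepsilon^k(\varepsilon^2-\delta^2)^2}
=\frac{k}{2\delta^{k+2}},
\]
the residue has a pole of order $k+2$ in $\delta$. In both cases $d\theta\neq0$. Hence (\ref{Well}) is necessary.

Conversely, let $W$ be given by (\ref{Well}). From (\ref{theta}) and the residue theorem,
\[
\theta/c_0=d\,\Sigma_+(Wu)+\Sigma_W(Wb\,da).
\]
The ratio $\tau(\omega_\alpha+\eta)/\tau(\omega_\alpha-\eta)$ does not depend on the $x_i$. Hence $da=0$ at $y=\omega_\alpha-\he$, and $b\,da=du$ at $y=\omega_\alpha+\he$. So $\theta$ is exact, and
\begin{equation}\label{energy}
K+\sigma^2(\eta)\sum_{j\in\cN}W(x_j+\he)U_j^+
-\frac{\sigma^2(\eta)}{\sigma(2\eta)}\sum_{\alpha=0}^3g_\alpha\,
\frac{\tau(\omega_\alpha+2\eta)\tau(\omega_\alpha-\eta)}
{\tau(\omega_\alpha+\eta)\tau(\omega_\alpha)}
\end{equation}
is an integral of motion. This completes the proof of Theorem \ref{th2}. For $W=1$, the function (\ref{energy}) is proportional to the second integral of \cite{Z23}.

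\section{How van Diejen particles stick together}

In this section we prove Theorem \ref{th3}. The notation for the van Diejen system is that of Appendix B.

\subsection{The submanifold of pairs}

A nonzero $R\in\Theta_4$ is a product of linear forms, so we can write
\[
\sigma^2(\eta)R(y)=\mu^2\prod_{k=1}^4[y,\gamma_k].
\]
Take the system (\ref{vD}) with these $\mu,\gamma_k$ and with $2n$ particles. Then $w(y)w(-y)=-\sigma^2(\eta)W(y)/V(2y)$, and therefore
\begin{equation}\label{BB}
B_aB_{\bar a}=-\sigma^2(\eta)W(y_a)\prod_{b\neq a}\frac1{V(y_{ab})}.
\end{equation}
Label the $4n$ indices by symbols $i^+,i^-$ with $i\in\cN$, in such a way that $\overline{i^\pm}=(-i)^\mp$. Define the $2n$-dimensional submanifold $\cP$ of the phase space by
\begin{equation}\label{P}
y_{i^\pm}=x_i\pm\he,\qquad B_{i^+}+B_{(-i)^+}=0 .
\end{equation}

\begin{proposition}\label{pairs}
The submanifold $\cP$ is Lagrangian and invariant under the flow of $H$. The restriction of this flow to $\cP$ is (\ref{eom}).
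\end{proposition}

\begin{proof}
On $\cP$ we have $B_{i^-}=0$, because of the factor $\sigma(y_{i^-}-y_{i^+}+\eta)$. We also have
\[
B_{i^+}=e^{p_{i^+}}\,w_0(x_i)\prod_{j\neq\pm i}
\frac{\sigma(x_{ij}+2\eta)}{\sigma(x_{ij})},\qquad
w_0(x)=w(x+\he)\,\frac{\sigma(2\eta)\sigma(2x+\eta)}{\sigma(\eta)\sigma(2x)} .
\]
Since $p_{(-i)^+}=-p_{i^-}$, the second condition in (\ref{P}) reads
\[
e^{p_{i^+}+p_{i^-}}=-\frac{w_0(-x_i)}{w_0(x_i)}
\prod_{j\neq\pm i}\frac{\sigma(x_{ij}-2\eta)}{\sigma(x_{ij}+2\eta)} .
\]
The function $\zeta(x-2\eta)-\zeta(x+2\eta)$ is even. So for $i,j>0$ the derivative $\p_{x_j}(p_{i^+}+p_{i^-})$ is symmetric in $i$ and $j$. The canonical one-form restricts to $\sum_{i=1}^n(p_{i^+}+p_{i^-})dx_i$, which is thus closed, and $\cP$ is Lagrangian.

Next, $H=\sum_{i\in\cN}B_{i^+}=0$ on $\cP$. The Hamiltonian field of a function which is constant on a Lagrangian submanifold is tangent to it. Hence $\cP$ is invariant.

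From $\dot y_a=B_a-B_{\bar a}$ we get $\dot x_i=B_{i^+}$, and so $\ddot x_i=\sum_b\{B_{i^+},B_b\}$. We use (\ref{br}). The terms $b=j^+$ give $-\sum_{j\neq i}\dot x_i\dot x_jZ(x_{ij})$. The terms $b=j^-$ with $j\neq\pm i$ vanish. To find the two remaining terms, put $y_{i^+}-y_{i^-}=\eta+\varepsilon$. By (\ref{BB}),
\[
B_{i^\pm}B_{\overline{i^\pm}}
=-\varepsilon\,\sigma(2\eta)W(x_i\pm\he)U_i^\pm+O(\varepsilon^2).
\]
Hence the term $b=\overline{i^+}$ equals $\sigma(2\eta)W(x_i+\he)U_i^+$.

For $b=i^-$ we use $Z(\eta+\varepsilon)=\varepsilon^{-1}+O(1)$ and the relation $B_{i^+}=-B_{\overline{i^-}}$, which holds on $\cP$. This term equals
\[
\lim_{\varepsilon\to0}\varepsilon^{-1}B_{i^-}B_{\overline{i^-}}
=-\sigma(2\eta)W(x_i-\he)U_i^- .
\]
The sum of all terms gives (\ref{eom}).
\end{proof}

\subsection{Commuting flows}

From now on the parameters are generic, and $H_1=H,H_2,\dots,H_{2n}$ are the commuting Hamiltonians (\ref{Hk}). They are holomorphic near generic points of $\cP$.

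\begin{lemma}\label{nondeg}
At a generic point of $\cP$, the differentials of $H_1,\dots,H_{2n}$ on the full phase space are independent. The restrictions of $H_2,H_4,\dots,H_{2n}$ to $\cP$ are independent.
\end{lemma}

\begin{proof}
Fix $y_{i^\pm}=x_i\pm\he$ with generic $x_i$. Instead of the momenta use the $2n$ variables $q_i=B_{i^+}$, $i\in\cN$, which are nonzero multiples of $e^{p_{i^+}}$. By (\ref{Hk}), $H_k$ is a Laurent polynomial in the $q_i$ whose part of top degree is
\[
I_k=\sum_{J\subset\cN,\ |J|=k}\ \prod_{i\in J}q_i
\prod_{i<j,\ i,j\in J}V(x_{ij}).
\]
On $\cP$ we have $q_{-i}=-q_i$, and $I_{2l}$ has leading monomial $q_1^2\cdots q_l^2$. The second assertion follows as in the proof of Theorem \ref{th1}.

For the first assertion it suffices to show that the determinant of the matrix $(q_i\,\p I_k/\p q_i)$ does not vanish identically for $q_{-i}=-q_i$. Order the columns as $1,-1,2,-2,\dots$. Divide row $2l-1$ by $q_1^2\cdots q_{l-1}^2q_l$ and row $2l$ by $q_1^2\cdots q_l^2$. Then let all ratios $q_{i+1}/q_i$, $i\geq1$, tend to zero.

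In row $2l-1$ only the subsets $\{\pm1,\dots,\pm(l-1),l\}$ and $\{\pm1,\dots,\pm(l-1),-l\}$ survive. They carry the same product of the functions $V$, because $V$ is even. In row $2l$ only the subset $\{\pm1,\dots,\pm l\}$ survives. The limit matrix is block triangular with diagonal blocks
\[
\begin{pmatrix}c_l&-c_l\\ c_l'&c_l'\end{pmatrix},\qquad c_lc_l'\neq0,
\]
so it is invertible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
The first part is Proposition \ref{pairs}. Let $m$ be the generic rank of the map $(H_1,\dots,H_{2n}):\cP\to\CC^{2n}$. By Lemma \ref{nondeg} we have $m\geq n$, and $m\leq2n-1$ since $H_1=0$ on $\cP$.

The image of a neighborhood of a generic point is an $m$-dimensional submanifold of the hyperplane $H_1=0$. Choose local coordinates $\Phi_1=H_1,\Phi_2,\dots,\Phi_{2n}$ on $\CC^{2n}$ in which this submanifold is given by $\Phi_1=\dots=\Phi_{2n-m}=0$. Regard the $\Phi_k$ as functions on the phase space. They Poisson commute, and their differentials are independent by Lemma \ref{nondeg}.

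The first $2n-m$ of them vanish on the Lagrangian submanifold $\cP$, so their Hamiltonian fields are tangent to $\cP$. These fields are independent, commute and include the field (\ref{eom}). They preserve the last $m$ functions $\Phi_k$, which are independent on $\cP$.

This is integrability in the sense of \cite{B98}. On each level set the commuting fields form a frame, so the dual one-forms are closed. Their integrals are coordinates in which the motion is linear.
\end{proof}

\section{Concluding remarks}

We have extended the deformed RS system by a five-parameter external field. The extension keeps the monodromy free linear problem, the Manakov triple and the $n$ integrals of motion. In the hyperbolic and rational cases the system of \cite{KZ} is the member $W=1$ of the new family. In the elliptic case this member is the system of \cite{KZ} on configurations symmetric under $x\to-x$. Theorem \ref{th2} shows that without this symmetry no nonconstant elliptic field is compatible with the quadratic integral.

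Several questions are not settled here. We expect that $m=n$ in Theorem \ref{th3}, and that the restrictions of the $H_k$ to $\cP$ are functions of $J_1,\dots,J_n$. We have not proved this, and integrability by quadratures does not depend on it. The commuting flows have been constructed only in the elliptic case with generic parameters, whereas the integrals $J_k$ exist in all three cases for all couplings. We make no claim about a Hamiltonian structure of (\ref{eom}) itself.

\section*{Appendix A: The Weierstrass functions}
\addcontentsline{toc}{section}{Appendix A: The Weierstrass functions}
\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}

Let $\Lambda$ be the lattice with periods $2\omega_1,2\omega_2$, and put $\omega_3=\omega_1+\omega_2$. The function $\sigma(x)$ is odd and entire, has simple zeros on $\Lambda$, and satisfies $\sigma'(0)=1$ and
\begin{equation}
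\sigma(x+2\omega_\alpha)=-e^{2\zeta(\omega_\alpha)(x+\omega_\alpha)}\sigma(x),
\qquad\alpha=1,2,3 .
\end{equation}
Here $\zeta=\sigma'/\sigma$, and $\wp=-\zeta'$. We use the standard identities
\begin{equation}
\sigma(x-y)\sigma(x+y)=\sigma^2(x)\sigma^2(y)\bigl(\wp(y)-\wp(x)\bigr),
\qquad\sigma(2x)=-\sigma^4(x)\wp'(x),
\end{equation}
and the formula
\begin{equation}\label{Vzeta}
V(x)=\frac{\sigma^2(\eta)}{\sigma(2\eta)}
\bigl(\zeta(x-\eta)-\zeta(x+\eta)+2\zeta(\eta)\bigr).
\end{equation}
The two sides of (\ref{Vzeta}) are elliptic, have the same poles and residues, and vanish at $x=0$.

\section*{Appendix B: The van Diejen model}
\addcontentsline{toc}{section}{Appendix B: The van Diejen model}
\renewcommand{\theequation}{B\arabic{equation}}
\setcounter{equation}{0}

Consider $N$ particles with canonical coordinates and momenta. It is convenient to use $2N$ indices $a$, split into pairs $a,\bar a$, with $y_{\bar a}=-y_a$, $p_{\bar a}=-p_a$ and $\{y_a,p_a\}=1$. The Hamiltonian is $H=\sum_aB_a$, where
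\begin{equation}\label{vD}
B_a=e^{p_a}w(y_a)\prod_{b\neq a,\bar a}
\frac{\sigma(y_{ab}+\eta)}{\sigma(y_{ab})},\qquad
w(y)=\mu\,\frac{\prod_{k=1}^4\sigma(y+\gamma_k)}{\sigma(2y)} .
\end{equation}
Up to a constant factor and a canonical shift of the momenta, this is the elliptic model of \cite{vD94} with four of its eight external couplings set to zero. The potential term of that model then disappears. Direct differentiation gives
\begin{equation}\label{br}
\{B_a,B_b\}=-B_aB_bZ(y_{ab})\quad(b\neq a,\bar a),\qquad
\{B_a,B_{\bar a}\}=-\p_{y_a}(B_aB_{\bar a}).
\end{equation}

We use the following form of the integrability theorem of Komori and Hikami \cite{KH97,KH98}. For generic $\eta$ and $\gamma_k$ there are Poisson commuting functions $H_1=H,H_2,\dots,H_N$. They are Laurent polynomials in the $e^{p_a}$, with coefficients holomorphic outside the hyperplanes $y_{ab}\in\Lambda$, $a\neq b$. They have the form
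\begin{equation}\label{Hk}
H_k=\sum_{|J|=k,\ J\cap\bar J=\emptyset}\ \prod_{a\in J}B_a
\prod_{\{a,b\}\subset J}V(y_{ab})+\dots,
\end{equation}
where the omitted terms contain products of fewer than $k$ factors $e^{p_a}$. These functions are the classical limits of the commuting difference operators of \cite{KH97,KH98}. See \cite{Komori,Ch19} for the construction by $R$-matrices and its classical limit, and \cite{Rains20} for another proof.

\end{document}
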